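\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\Spt}{{\mathbf{Spt}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\id}{{\mathrm{id}}}
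\newcommand{\one}{{\mathbf 1}}
\newcommand{\bS}{\overline{S}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\GW}{GW}

\begin{document}
\addtocounter{section}{-1}

\title{Constructible supports and the homotopy coniveau tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that the homotopy coniveau tower is Voevodsky's slice tower, for $S^1$-spectra over an infinite perfect field and for $\P^1$-spectra over any perfect field. The proof uses neither Chow's moving lemma nor the localization theorem of Bloch and Levine. An elementary subdivision of the algebraic simplex shows that the tower can be computed with constructible supports, subject to no face conditions. The comparison then comes down to the fact that the complement of a point in projective space is a line bundle over a hyperplane. Functoriality and localization for the tower, and Voevodsky's connectedness conjecture, follow as consequences.
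\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Levine's paper \cite{HC}. Let $E$ be a homotopy invariant Nisnevich sheaf of spectra on the smooth schemes over an infinite perfect field $k$. Levine attaches to $E$ and to a smooth scheme $X$ the \emph{homotopy coniveau tower}
\[
\ldots\to E^{(d+1)}(X,-)\to E^{(d)}(X,-)\to\ldots\to E^{(0)}(X,-)\simeq E(X).
\]
Its $d$th term is assembled from the cohomology of the schemes $X\times\Delta^n$ with supports in closed subsets having codimension at least $d$ on every face. Voevodsky \cite{Voev} attaches to $E$ the \emph{slice tower}
\[
\ldots\to f_{d+1}E\to f_dE\to\ldots\to f_0E=E,
\]
in which $f_dE$ is the best approximation to $E$ by a colimit of $d$-fold $\P^1$-suspensions. Levine's theorem \cite[Theorem 7.1.1]{HC} is that the two towers agree. He also proves the analog for $\P^1$-spectra, over any perfect field \cite[Theorem 9.0.3]{HC}. We prove both statements, as Theorems~\ref{thm:main} and~\ref{thm:stable} below.

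The proof in \cite{HC} rests on two long moving arguments. The first is the localization theorem of Bloch \cite{Bloch} and Levine \cite{Loc}. It uses towers of blow-ups of faces, Spivakovsky's solution \cite{Spiv} of Hironaka's polyhedra game, and a passage between cubes and simplices. The second is the version of Chow's moving lemma in \cite{Chow}, which, followed by a rectification, makes $E^{(d)}(X,-)$ functorial in $X$. With these in hand one iterates the construction, computes $(E^{(p)})^{(q)}$, and deduces the comparison.

Parts of this theory have since been revisited. Park \cite{Park} gives a purely cubical proof of localization for higher Chow groups, keeping the blow-ups. D\'eglise, Feld and Jin \cite{DFJ} propose a replacement for Chow's moving lemma after $\G_m$-stabilization. Bachmann and Elmanto \cite{BE} reprove the consequences of Levine's theorem for the slice filtration of $\P^1$-spectra, using the recognition principle for motivic infinite loop spaces; their argument does not concern the coniveau tower. We know of no earlier proof of the comparison itself that avoids either of the two moving arguments.

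Here is our argument. Write $\Phi(E)$ for the cofiber of the map $E^{(d)}(X,-)\to E^{(0)}(X,-)$. By homotopy purity, the theorem amounts to the vanishing of $\Phi$ on $d$-fold $\P^1$-suspensions. We keep $X$ fixed throughout, so the question of functoriality does not arise. The main step is the formula
\begin{equation}\label{eq:intro}
\Phi(E)\simeq\hocolim_{(A,Z)}E(X\times A\setminus Z).\tag{$*$}
\end{equation}
Here $A$ runs over affine spaces, with all polynomial maps between them, and $Z$ runs over all \emph{constructible} subsets of $X\times A$ of codimension at least $d$. To prove \eqref{eq:intro}, we subdivide $\Delta^N$ by an explicit polynomial formula, which depends only on a degree bound and on one general point. That the subdivision puts closures in good position is checked by dividing a polynomial relation by its smallest monomial.

Now let $QE(V)$ be the colimit of the spectra $E(V\times\A^d\setminus\Gamma)$, where $\Gamma$ is constructible with finite fibers over $V$. Constructible sets can be pushed forward along \'etale maps, so $QE$ is again a Nisnevich sheaf. By \eqref{eq:intro}, the map $\Phi(E)\to\Phi(QE)$ has a left inverse. On the other hand, taking $\Gamma$ to be the diagonal of $\A^d$ shows that every map from $\P^d/\P^{d-1}\wedge Y_+$ to $E$ becomes null in $QE$. Since $\Phi$ inverts $\A^1$-weak equivalences of Nisnevich sheaves, the vanishing follows.

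Several of the ideas are borrowed. Improving the closure of a cycle by monomial substitutions and a general center is Bloch's idea \cite{Bloch}; for a recent use of subdivision in a different moving problem, see Kai \cite{Kai}. Our dimension estimate is an initial form argument of the kind familiar from Bieri--Groves \cite{BG} and from Tevelev's tropical compactifications \cite{Tev}. The perturbation in Lemma~\ref{lem:Kan} is the simplest case of a device of Suslin \cite{SusChow}. The functor $Q$ is a constructible variant of the quasi-finite supports of Friedlander--Suslin \cite{FS}, see also \cite[\S10]{Slices}. The plan of proving vanishing directly on generators is modeled on Suslin's use of rationally contractible presheaves \cite{SusGrayson}. The purity argument (Lemma~\ref{lem:purity}) and the way de-looping is deduced from localization are Levine's. A different cycle complex without face conditions has been studied by Bolbachan \cite{Bol}. What we believe to be new is the formula \eqref{eq:intro}, its proof, and its use together with $Q$.

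No result of \cite{Bloch, Loc, Chow, HC} is used in the proofs. For $S^1$-spectra we need only the foundations in \cite{MV}, including homotopy purity, and standard facts about homotopy colimits and posets. For $\P^1$-spectra over a finite field we also use the transfer for a finite field extension. We do not revisit the computations of the layers of $K$-theory and of the sphere spectrum made in \cite{HC}.

\section{Sheaves, supports and the two towers}

\subsection{Sheaves of spectra}\label{subsec:sheaves}
Let $\Sm/k$ be the category of smooth separated schemes of finite type over a field $k$. We work in the $\infty$-category $\Spt(k)$ of presheaves of spectra on $\Sm/k$, so all limits and colimits are homotopy limits and colimits. A presheaf $E$ is a \emph{sheaf} if $E(\emptyset)=0$ and $E$ takes elementary Nisnevich squares to cartesian squares. We have the full subcategories
\[
\SH_{S^1}(k)\subset\Spt_\Nis(k)\subset\Spt(k)
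\]
of homotopy invariant sheaves and of all sheaves. Colimits of spectra commute with finite limits, so colimits in all three categories are computed sectionwise.

For $Y\in\Sm/k$, let $[Y]\in\Spt_\Nis(k)$ be the sheafification of the suspension spectrum of $Y_+$. The spectrum of maps from $[Y]$ to a sheaf $E$ is $E(Y)$. Let
\[
L:\Spt_\Nis(k)\to\SH_{S^1}(k)
\]
be the left adjoint of the inclusion. The cofiber of $F\to LF$ lies in the localizing subcategory generated by the cofibers of the maps $[Y\times\A^1]\to[Y]$.

For a closed subset $W$ of $V\in\Sm/k$, put
\[
E^W(V)=\fib(E(V)\to E(V\setminus W)).
\]

\subsection{Constructible subsets}\label{subsec:constr}
The dimension of a constructible subset of a finite type $k$-scheme is the dimension of its closure, or equivalently the largest transcendence degree over $k$ of one of its points. We set $\dim\emptyset=-\infty$. Every point of the closure is a specialization of a point of the subset.

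We use the theorem on the dimension of a general fiber in the following form. If $C\subset Y\times\A^r$ is constructible and $\dim C\le c+r$, then the fibers of $C$ over some dense open subset of $\A^r$ have dimension at most $c$. When $k$ is infinite, this open subset contains a $k$-point.

If $Z$ is a constructible subset of $V\in\Sm/k$, we let $V\setminus Z$ be the presheaf of sets
\[
T\mapsto\{f:T\to V\mid f(T)\cap Z=\emptyset\}
\]
on $\Sm/k$. For closed $Z$, it is represented by the open complement. We evaluate $E\in\Spt(k)$ on a presheaf of sets $R$ by the usual rule
\[
E(R)=\holim_{T\to R}E(T).
\]
Thus $E(V\setminus Z)$ is defined, and a morphism $f:V'\to V$ induces a map $E(V\setminus Z)\to E(V'\setminus Z')$ whenever $f^{-1}Z\subset Z'$.

\subsection{The homotopy coniveau tower}\label{subsec:tower}
Let
\[
\Delta^n=\Spec k[t_0,\ldots,t_n]/(t_0+\ldots+t_n-1).
\]
A non-empty subset $\sigma\subset\{0,\ldots,n\}$ determines the face $\Delta^\sigma\subset\Delta^n$ on which $t_i=0$ for $i\notin\sigma$. For $Z\subset X\times\Delta^n$ we write $Z_\sigma=Z\cap(X\times\Delta^\sigma)$. Fix $X\in\Sm/k$ and an integer $d\ge0$.

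\begin{Def}
A constructible subset $Z\subset X\times\Delta^n$ is \emph{good} if $Z_\sigma$ has codimension at least $d$ in $X\times\Delta^\sigma$ for every $\sigma$. The set of good \emph{closed} subsets of $X\times\Delta^n$ is denoted $\sS^{(d)}_X(n)$.
\end{Def}

Goodness passes to constructible subsets and to finite unions. It is also preserved by inverse image under the cosimplicial structure maps, since these take each face onto a face by a surjective affine-linear map. It does not pass to closures.

\begin{ex}
Take $d=1$ and $X=\A^1$, with coordinate $\xi$. The subset $\{t_1=\xi t_2,\ t_2\ne0\}$ of $X\times\Delta^2$ is good, but its closure contains the product of $X$ with the vertex $t_1=t_2=0$.
\end{ex}

For $E\in\Spt(k)$, define spectra by geometric realization:
\begin{align*}
E^{(d)}(X,-)&=\Big|\,n\mapsto\hocolim_{W\in\sS_X^{(d)}(n)}E^W(X\times\Delta^n)\Big|,\\
\Phi^d_X(E)&=\Big|\,n\mapsto\hocolim_{W\in\sS_X^{(d)}(n)}E(X\times\Delta^n\setminus W)\Big|.
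\end{align*}
Both are functorial for smooth morphisms in $X$, and both are exact functors of $E$ that preserve colimits. If $E$ is a sheaf, both take disjoint unions in $X$ to products, so we may always assume that $X$ is equidimensional.

If $E$ is homotopy invariant, then $E(X)\simeq|E(X\times\Delta^*)|$, and forgetting supports gives a cofiber sequence
\begin{equation}\label{eq:cofiber}
E^{(d)}(X,-)\xrightarrow{\kappa}E(X)\to\Phi^d_X(E).
\end{equation}
We will also apply $\Phi^d_X$ to sheaves that are not homotopy invariant.

\subsection{The slice tower}\label{subsec:slice}
Let $\Sigma^d_{\P^1}\SH_{S^1}(k)$ be the localizing subcategory of $\SH_{S^1}(k)$ generated by the objects $\Sigma^d_{\P^1}L[Y]$, $Y\in\Sm/k$. We call its objects \emph{$d$-effective}. The map $f_dE\to E$ is the universal map to $E$ from a $d$-effective object. It is characterized by two properties: $f_dE$ is $d$-effective, and the cofiber is right orthogonal to the $d$-effective objects.

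We need two facts from \cite[\S3.2]{MV}. The first is the $\A^1$-weak equivalence $\P^d/\P^{d-1}\simeq(\P^1)^{\wedge d}$. The second is homotopy purity \cite[\S3, Theorem 2.23]{MV}: if $W\subset V$ is a smooth closed subscheme of a smooth scheme, with trivial normal bundle of rank $c$, then $V/(V\setminus W)$ is $\A^1$-weakly equivalent to $(\P^1)^{\wedge c}\wedge W_+$.

\section{Moving constructible supports}\label{sec:moving}

In this section and the next, $k$ is an infinite field, $X\in\Sm/k$ has pure dimension $e$, and $d\ge0$ is fixed. An \emph{affine space} is a $k$-scheme isomorphic to some $\A^r$. For a morphism $\phi:A'\to A$ and a subset $Z\subset X\times A$, we abbreviate $(\id_X\times\phi)^{-1}(Z)$ to $\phi^{-1}Z$. The standard simplicial $n$-simplex is written $\Delta[n]$.

\subsection{The moving theorem}
For an affine space $A$, let $\Sing A$ be the simplicial set $\Hom_k(\Delta^*,A)$. It is a contractible Kan complex, since $\Sing\A^1$ is a simplicial ring in which $0$ and $1$ are joined by an edge.

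Let $Z\subset X\times A$ be constructible of codimension at least $d$. Define simplicial subsets $\bS(Z)\subset S(Z)\subset\Sing A$ by
\begin{align*}
S(Z)_m&=\{\phi:\Delta^m\to A\mid \phi^{-1}Z\text{ is good}\},\\
\bS(Z)_m&=\{\phi:\Delta^m\to A\mid \text{the closure of }\phi^{-1}Z\text{ is good}\}.
\end{align*}
They coincide if $Z$ is closed.

\begin{thm}\label{thm:moving}
The simplicial set $\bS(Z)$ is weakly contractible.
\end{thm}

We begin with the corresponding statement for $S(Z)$.

\begin{lem}\label{lem:Kan}
Every map $\partial\Delta[m]\to S(Z)$, $m\ge0$, extends to $\Delta[m]$. Thus $S(Z)$ is a contractible Kan complex.
\end{lem}

\begin{proof}
Identify $A$ with $\A^r$ and choose an extension $\phi:\Delta^m\to\A^r$ in $\Sing A$. Let $u_0,\ldots,u_m$ be the coordinates on $\Delta^m$. For each $a\in k^r$, the map
\[
\phi_a=\phi+u_0\cdots u_m\,a
\]
is another extension. Let $O\subset\Delta^m$ be the complement of the proper faces. The map $(u,a)\mapsto(u,\phi_a(u))$ is an automorphism of $O\times\A^r$. So the inverse image of $Z$ under $(u,a)\mapsto\phi_a(u)$ has codimension at least $d$ in $X\times O\times\A^r$. Hence, for general $a$, the set $\phi_a^{-1}Z$ meets $X\times O$ in codimension at least $d$. It is good on the proper faces by hypothesis, so it is good.
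\end{proof}

The passage from $S(Z)$ to $\bS(Z)$ is made by the following subdivision. We identify a poset with its nerve.

\begin{prop}\label{prop:subdiv}
Let $Z\subset X\times\Delta^N$ be a good constructible subset. There are a weakly contractible finite poset $P$, subposets $P_\sigma$ indexed by the faces of $\Delta^N$, and a simplicial map $\psi:P\to\Sing\Delta^N$, such that
\begin{enumerate}
\item each $P_\sigma$ is weakly contractible, and $P_\sigma\subset P_{\sigma'}$ if $\sigma\subset\sigma'$;
\item $\psi(P_\sigma)\subset\Sing\Delta^\sigma$ for each $\sigma$;
\item $\psi(P)\subset\bS(Z)$.
\end{enumerate}
\end{prop}

In \S\ref{subsec:construction} we construct data satisfying (1) and (2) from an integer $D\ge1$ and a point $a\in k^{N+1}$. In \S\ref{subsec:estimate} we show that (3) holds if $D$ is large and $a$ is general.

\subsection{The construction}\label{subsec:construction}
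Consider the hyperplanes $\langle\alpha-\beta,w\rangle=0$ in $\R^{N+1}$, where $\alpha\ne\beta$ run over the multi-indices in $\N^{N+1}$ of total degree at most $D$. They cut $\R^{N+1}$ into finitely many relatively open rational cones, which we call \emph{cells}. The coordinate hyperplanes are among those chosen, so the sets
\[
\Lambda=\{w\in\R^{N+1}\mid\min_iw_i=0\},\qquad
\Lambda_\sigma=\{w\in\Lambda\mid w_i>0\text{ for }i\notin\sigma\}
\]
are unions of cells. Let $P$ and $P_\sigma$ be the sets of cells in $\Lambda$ and $\Lambda_\sigma$, ordered by $\tau\le\tau'$ if $\tau\subset\overline{\tau'}$. Note that $P=P_{\{0,\ldots,N\}}$.

\begin{lem}
Each $P_\sigma$ is weakly contractible.
\end{lem}

\begin{proof}
Give $P_\sigma$ the topology with basis the sets $P_{\ge\tau}$, $\tau\in P_\sigma$; these sets are contractible. We use two results of McCord \cite[Theorems 2 and 6]{McCord}. A finite poset with this topology is weakly equivalent to its nerve. A continuous map is a weak equivalence if it is one over each member of a basis of the target.

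Send a point of $\Lambda_\sigma$ to the cell containing it. The inverse image of $P_{\ge\tau}$ is open in $\Lambda_\sigma$ and is star-shaped about any point of $\tau$. Hence $\Lambda_\sigma\to P_\sigma$ is a weak equivalence. Finally, $\Lambda_\sigma$ is star-shaped about the point with $w_i=0$ for $i\in\sigma$ and $w_i=1$ for $i\notin\sigma$.
\end{proof}

For $\tau\in P$, let $w_\tau\in\tau\cap\N^{N+1}$ be the sum of the primitive integral generators of the rays of $\overline\tau$. Given an $m$-simplex $\tau_0\le\ldots\le\tau_m$ of $P$, put
\[
v_0=w_{\tau_0},\qquad v_j=w_{\tau_j}-w_{\tau_{j-1}}\quad(1\le j\le m).
\]
Each $v_j=(v_{j0},\ldots,v_{jN})$ is a sum of generators of rays of $\overline{\tau_m}$, so
\begin{equation}\label{eq:onecone}
v_0,\ldots,v_m\in\overline{\tau_m}\cap\N^{N+1}.
\end{equation}
On $\Delta^m$, with coordinates $u_0,\ldots,u_m$, define regular functions
\begin{equation}\label{eq:x}
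s_j=u_0+\ldots+u_{j-1},\qquad x_i=\prod_{j=0}^m s_j^{\,v_{ji}}\quad(0\le i\le N).
\end{equation}
Here $s_0=0$ and $0^0=1$.

These formulas define a simplicial map $x:P\to\Sing\A^{N+1}$. Indeed, on the face $u_j=0$ with $j<m$ we have $s_j=s_{j+1}$, so the exponents $v_j$ and $v_{j+1}$ are added; this is the effect of omitting $\tau_j$. On the face $u_m=0$ we have $s_m=1$, which has the effect of omitting $\tau_m$. If $\tau_j=\tau_{j+1}$, then $v_{j+1}=0$, and $x$ is the pull-back of the map for the shorter chain under the codegeneracy that adds $u_j$ and $u_{j+1}$.

Some coordinate vanishes identically on $\overline{\tau_m}$. By \eqref{eq:onecone}, one of the $x_i$ is therefore the constant $1$. Putting $h_i=\prod_{l<i}(1-x_l)$, we get
\[
\sum_ix_ih_i=1-\prod_i(1-x_i)=1.
\]
For $a=(a_0,\ldots,a_N)$, set
\begin{equation}\label{eq:psi}
\lambda=1-\sum_ia_ix_i,\qquad g_i=a_i+\lambda h_i,\qquad
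\psi_a=(x_0g_0,\ldots,x_Ng_N).
\end{equation}
Then $\sum_ix_ig_i=1$, so $\psi_a$ is a morphism $\Delta^m\to\Delta^N$.

For fixed $a\in k^{N+1}$, the map $\psi_a$ is obtained from $x$ by a polynomial substitution that does not depend on the chain. We thus have a simplicial map $\psi_a:P\to\Sing\Delta^N$. If $\tau_0\in P_\sigma$ and $i\notin\sigma$, then $v_{0i}>0$, so $x_i=0$. This gives property (2).

\subsection{The dimension estimate}\label{subsec:estimate}
We first choose $D$. Cover $X$ by finitely many affine open subschemes $X'$, and for each of them choose finitely many generators $\xi_l$ of its coordinate ring. Consider a chart $X'$, a face $\sigma$, a set $I$ of indices $l$, and a subset $J\subset\sigma$, such that
\begin{equation}\label{eq:toomany}
|I|+|J|>e+(|\sigma|-1)-d.
\end{equation}
As $Z$ is good, the right-hand side is an upper bound for $\dim Z_\sigma$. So there is a non-zero polynomial over $k$ in $|I|+|J|$ variables, which vanishes on $Z_\sigma\cap(X'\times\Delta^\sigma)$ when evaluated at the functions $\xi_I=(\xi_l)_{l\in I}$ and $(t_i)_{i\in J}$. Fix one for each of the finitely many choices of $(X',\sigma,I,J)$, and let $D\ge1$ bound their degrees.

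\begin{lem}\label{lem:estimate}
Fix an $m$-simplex $\tau_0\le\ldots\le\tau_m$ of $P$, and regard \eqref{eq:psi} as a morphism $\Psi:\Delta^m\times\A^{N+1}\to\Delta^N$, $(u,a)\mapsto\psi_a(u)$. Let $\widetilde Z$ be the closure of $\Psi^{-1}Z$ in $X\times\Delta^m\times\A^{N+1}$. Then every fiber of $\widetilde Z\to\Delta^m$ has dimension at most $e-d+N+1$.
\end{lem}

\begin{proof}
Let $z\in\widetilde Z$ have image $b\in\Delta^m$. We must bound the transcendence degree of $k(z)$ over $k(b)$. Choose $y\in\Psi^{-1}Z$ specializing to $z$. Choose a chart $X'$ containing the image of $z$, and hence that of $y$. Let
\[
\sigma=\{i\mid x_i(y)\ne0\}.
\]
This set is non-empty, and $y$ maps into $Z_\sigma$.

Since $a_i=g_i-\lambda h_i$, the field $k(z)$ is generated over $k(b)$ by the values of the $\xi_l$, the $g_i$ and $\lambda$. Set aside $\lambda$ and the $g_i$ with $i\notin\sigma$; these are $N+2-|\sigma|$ functions. It suffices to show that at most $e+|\sigma|-1-d$ of the remaining ones can be algebraically independent at $z$. So let $I$ and $J\subset\sigma$ satisfy \eqref{eq:toomany}. We will find a relation over $k(b)$ among $\xi_I(z)$ and the $g_i(z)$, $i\in J$.

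Write the polynomial fixed for $(X',\sigma,I,J)$ as $\sum_{\alpha}p_\alpha(\xi_I)t^\alpha$. Here $\alpha$ runs over a non-empty set of multi-indices supported in $J$, of degree at most $D$, and each $p_\alpha$ is a non-zero polynomial. As $\Psi^*t_i=x_ig_i$, we have
\begin{equation}\label{eq:relation}
\sum_\alpha x^\alpha\,p_\alpha(\xi_I)\,g^\alpha=0\quad\text{at }y.
\end{equation}
Among these $\alpha$, choose $\beta$ minimizing $\langle\alpha,w_{\tau_m}\rangle$. Each linear form $\langle\alpha-\beta,-\rangle$ has constant sign on the cell $\tau_m$, so it is non-negative on $\overline{\tau_m}$. By \eqref{eq:onecone},
\[
\mu_\alpha=\prod_{j=0}^ms_j^{\langle\alpha-\beta,v_j\rangle}
\]
is a regular function on $\Delta^m$. It satisfies $x^\alpha=x^\beta\mu_\alpha$, and $\mu_\beta=1$.

Since $J\subset\sigma$, we have $x^\beta(y)\neq0$. Dividing \eqref{eq:relation} by $x^\beta$, we see that the regular function $\sum_\alpha\mu_\alpha p_\alpha(\xi_I)g^\alpha$ vanishes at $y$. It therefore vanishes at $z$:
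\[
\sum_\alpha\mu_\alpha(b)\,p_\alpha(\xi_I(z))\,g(z)^\alpha=0.
\]
This relation is non-trivial, because the coefficient of $g^\beta$ is the non-zero polynomial $p_\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdiv}]
Only (3) remains. By Lemma~\ref{lem:estimate}, for each face $F$ of $\Delta^m$ we have
\[
\dim\big(\widetilde Z\cap(X\times F\times\A^{N+1})\big)\le(e+\dim F-d)+(N+1).
\]
So the fiber of $\widetilde Z$ over a general $a\in k^{N+1}$ is a good closed subset of $X\times\Delta^m$. It contains $\psi_a^{-1}Z$. Choose one $a$ that works for each of the finitely many non-degenerate simplices of $P$. As $\bS(Z)$ is a simplicial subset of $\Sing\Delta^N$, it contains $\psi_a(P)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:moving}}
The simplicial set $\bS(Z)$ contains $S(\overline Z)$, so it is non-empty by Lemma~\ref{lem:Kan}. By simplicial approximation, it suffices to show that every map $f:K\to\bS(Z)$ from a subcomplex $K$ of some $\Delta[N]$ is null-homotopic after realization. We write $\sigma\in K$ if the face $\Delta[\sigma]$ lies in $K$.

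By Lemma~\ref{lem:Kan}, $f$ extends to a map $\Delta[N]\to S(Z)$, that is, to a morphism $\phi:\Delta^N\to A$ such that $\phi^{-1}Z$ is good. For $\sigma\in K$, the closure of $(\phi^{-1}Z)_\sigma$ is good in $X\times\Delta^\sigma$, and hence in $X\times\Delta^N$. So
\[
Z'=\phi^{-1}Z\ \cup\ \bigcup_{\sigma\in K}\overline{(\phi^{-1}Z)_\sigma}
\]
is good, and $Z'_\sigma$ is closed for each $\sigma\in K$. The map $f$ factors as
\[
K\subset\bS(Z')\xrightarrow{\phi_*}\bS(Z).
\]

Apply Proposition~\ref{prop:subdiv} to $Z'$. For $\sigma\in K$ we obtain maps
\[
\Delta[\sigma]\longrightarrow\bS(Z'_\sigma)\xleftarrow{\ \psi\ }P_\sigma,
\]
which are natural in $\sigma$ and compatible with the maps to $\bS(Z')$. All three terms are weakly contractible. For the middle one this is Lemma~\ref{lem:Kan}, because $Z'_\sigma$ is closed. Taking homotopy colimits gives weak equivalences over $\bS(Z')$,
\[
K\xleftarrow{\sim}\hocolim_{\sigma\in K}\Delta[\sigma]\xrightarrow{\sim}
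\hocolim_{\sigma\in K}\bS(Z'_\sigma)\xleftarrow{\sim}\hocolim_{\sigma\in K}P_\sigma.
\]
The map from the last term to $\bS(Z')$ factors through $P$, which is weakly contractible. Hence $K\to\bS(Z')$ is null-homotopic, and so is $f$.\qed

\section{The tower without faces}

\subsection{The formula}
Let $\sD_X$ be the category of pairs $(A,Z)$, where $A$ is an affine space and $Z\subset X\times A$ is constructible of codimension at least $d$. A morphism $(A',Z')\to(A,Z)$ is a $k$-morphism $\phi:A'\to A$ with $\phi^{-1}Z\subset Z'$.

Let $\sC_X$ be the category of pairs $(n,W)$ with $W\in\sS^{(d)}_X(n)$. A morphism $(n',W')\to(n,W)$ is a cosimplicial structure map $\theta:\Delta^{n'}\to\Delta^n$ with $\theta^{-1}W\subset W'$. Combining the two colimits in the definition of $\Phi_X^d$, we have
\[
\Phi^d_X(E)=\hocolim_{(n,W)\in\sC_X^{\rm op}}E(X\times\Delta^n\setminus W).
\]

The case $U=X$ of the next result is the formula \eqref{eq:intro}. It is the only case needed for Theorem~\ref{thm:main}.

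\begin{thm}\label{thm:nofaces}
Let $E\in\Spt(k)$ and let $U\subset X$ be open. The functor $\iota:\sC_X\to\sD_U$, $(n,W)\mapsto(\Delta^n,W\cap(U\times\Delta^n))$, induces an equivalence
\[
\hocolim_{(n,W)\in\sC_X^{\rm op}}E(U\times\Delta^n\setminus W)
\xrightarrow{\sim}
\hocolim_{(A,Z)\in\sD_U^{\rm op}}E(U\times A\setminus Z).
\]
\end{thm}

\begin{proof}
By the cofinality theorem \cite[Theorem 4.1.3.1]{HTT}, it suffices to show that the comma category $\iota/(A,Z)$ is weakly contractible for each $(A,Z)\in\sD_U$. View $Z$ as a constructible subset of $X\times A$. An object of the comma category is then a morphism $\phi:\Delta^n\to A$, together with a good closed subset $W\subset X\times\Delta^n$ containing $\phi^{-1}Z$.

Such a $W$ exists exactly when $\phi$ is a simplex of $\bS(Z)$. Forgetting $W$ therefore defines a functor from $\iota/(A,Z)$ to the category of simplices of $\bS(Z)$. This functor is a Grothendieck fibration, with pull-backs $W\mapsto\theta^{-1}W$. Its fibers are non-empty posets closed under finite unions, so they are weakly contractible. Hence $\iota/(A,Z)$ is weakly equivalent to $\bS(Z)$, and Theorem~\ref{thm:moving} applies.
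\end{proof}

\subsection{Localization}
Over an infinite field, the following is a restatement of the localization theorem \cite[Theorem 3.2.1]{HC}.

\begin{cor}\label{cor:loc}
For $E\in\Spt(k)$ and $U\subset X$ open, the natural map
\[
\hocolim_{(n,W)\in\sC_X^{\rm op}}E(U\times\Delta^n\setminus W)\to\Phi^d_U(E)
\]
is an equivalence.
\end{cor}

\begin{proof}
The functor $\sC_X\to\sD_U$ factors through $\sC_U$. Apply Theorem~\ref{thm:nofaces} to $U\subset X$ and to $U\subset U$.
\end{proof}

\section{The comparison for $S^1$-spectra}

Throughout this section $k$ is infinite and perfect.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $E\in\SH_{S^1}(k)$ and $d\ge0$.
\begin{enumerate}
\item For every $X\in\Sm/k$, the maps
\[
E^{(d)}(X,-)\longleftarrow(f_dE)^{(d)}(X,-)\xrightarrow{\ \kappa\ }(f_dE)(X)
\]
are equivalences. In particular, $f_dE$ extends $X\mapsto E^{(d)}(X,-)$ from smooth morphisms to a homotopy invariant sheaf on $\Sm/k$.
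\item Let $E\mapsto E^{(d)}\in\Spt(k)$ be any functor with a natural transformation $E^{(d)}\to E$, whose value on each $X$ is identified, naturally in $E$, with $\kappa:E^{(d)}(X,-)\to E(X)$. Then $E^{(d)}$ lies in $\Sigma^d_{\P^1}\SH_{S^1}(k)$, and the induced map $E^{(d)}\to f_dE$ is an equivalence.
\end{enumerate}
\end{thm}

Part (2), for the particular extension constructed by Levine, is \cite[Theorem 7.1.1]{HC}. The maps in (1) are compatible with change of $d$, so they identify the two towers.

For the proof we may assume that $X$ is equidimensional. We may also assume that $d\ge1$, as the case $d=0$ is homotopy invariance. We write $\Phi=\Phi^d_X$.

\subsection{Quasi-finite constructible supports}
For $V\in\Sm/k$, call a constructible subset $\Gamma\subset V\times\A^d$ \emph{quasi-finite} if its fibers over $V$ have dimension at most $0$. Such subsets form a directed set and are stable under every base change $V'\to V$. So for $E\in\Spt(k)$ we have a presheaf
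\[
QE(V)=\hocolim_{\Gamma\text{ quasi-finite}}E(V\times\A^d\setminus\Gamma),
\]
and the projections to $V$ give a map $\eta:E\to QE$.

\begin{lem}\label{lem:Qsheaf}
If $E$ is a sheaf, then so is $QE$.
\end{lem}

\begin{proof}
Clearly $QE(\emptyset)=0$. Let $V'\to V$ be \'etale, and let $\Gamma'\subset V'\times\A^d$ be quasi-finite. Its image $\Gamma\subset V\times\A^d$ is constructible by Chevalley's theorem. Moreover $\Gamma$ is quasi-finite, and its inverse image contains $\Gamma'$. Thus the subsets coming from $V$ are cofinal among those over $V'$.

It follows that, for an elementary Nisnevich square $V_\bullet$ over $V$, the square $QE(V_\bullet)$ is the colimit over $\Gamma$ of the squares $E(R\times_VV_\bullet)$, with $R=V\times\A^d\setminus\Gamma$. Each of these is the limit, over the maps $T\to R$ with $T\in\Sm/k$, of the cartesian squares $E(T\times_VV_\bullet)$. Hence $QE(V_\bullet)$ is cartesian.
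\end{proof}

\begin{lem}\label{lem:split}
For every $E\in\Spt(k)$, the map $\Phi(\eta):\Phi(E)\to\Phi(QE)$ has a left inverse.
\end{lem}

\begin{proof}
By definition,
\[
\Phi(QE)=\hocolim_{(n,W,\Gamma)}E\big(X\times\Delta^n\times\A^d\setminus((W\times\A^d)\cup\Gamma)\big),
\]
where $(n,W)\in\sC_X$ and $\Gamma\subset(X\times\Delta^n\setminus W)\times\A^d$ is quasi-finite. Both $W\times\A^d$ and $\Gamma$ have codimension at least $d$ in $X\times\Delta^n\times\A^d$. So
\[
(n,W,\Gamma)\mapsto\big(\Delta^n\times\A^d,\ (W\times\A^d)\cup\Gamma\big)
\]
is a functor to $\sD_X$, and it induces a map
\[
\rho:\Phi(QE)\to\hocolim_{(A,Z)\in\sD_X^{\rm op}}E(X\times A\setminus Z).
\]
The composite $\rho\circ\Phi(\eta)$ is given by pull-back along the projections $(\Delta^n\times\A^d,W\times\A^d)\to(\Delta^n,W)$. These are morphisms of $\sD_X$, natural in $(n,W)$. Hence $\rho\circ\Phi(\eta)$ is homotopic to the map induced by $\iota$, which is an equivalence by Theorem~\ref{thm:nofaces}.
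\end{proof}

Write $\P^d=\A^d\sqcup H$, with $H$ the hyperplane at infinity. For $Y\in\Sm/k$, put
\[
M_Y=\cofib([H\times Y]\to[\P^d\times Y])\in\Spt_\Nis(k).
\]
By \S\ref{subsec:slice}, $LM_Y\simeq\Sigma^d_{\P^1}L[Y]$.

\begin{lem}\label{lem:null}
Let $E\in\SH_{S^1}(k)$. The composite of any map $M_Y\to E$ with $\eta:E\to QE$ is null.
\end{lem}

\begin{proof}
Let $\delta\subset\P^d\times\A^d$ be the diagonal of $\A^d$. It is closed, quasi-finite over $\P^d$, and disjoint from $H\times\A^d$. So we have a commutative diagram
\[
\xymatrix{
E(\P^d\times Y)\ar[r]\ar[d]&E((\P^d\times\A^d\setminus\delta)\times Y)\ar[r]\ar[d]&QE(\P^d\times Y)\ar[d]\\
E(H\times Y)\ar[r]&E(H\times\A^d\times Y)\ar[r]&QE(H\times Y)
}
\]
whose rows compose to $\eta$. As $E$ and $QE$ are sheaves, the fibers of the outer vertical maps are the spectra of maps from $M_Y$ to $E$ and to $QE$. It therefore suffices to show that the middle vertical map is an equivalence.

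Translations of $\A^d$ extend to $\P^d$ and fix $H$ pointwise. Thus $(p,a)\mapsto(p-a,a)$ is an isomorphism
\[
\P^d\times\A^d\setminus\delta\cong(\P^d\setminus0)\times\A^d
\]
that restricts to the identity on $H\times\A^d$. Projection from $0$ makes $\P^d\setminus0$ a line bundle over $H$, with zero section $H$. A homotopy invariant sheaf takes the zero section of a line bundle to an equivalence.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:A1}
For every sheaf $F$, the map $\Phi(F)\to\Phi(LF)$ is an equivalence.
\end{lem}

\begin{proof}
Let $G$ be a sheaf, and let $i_0,i_1:G\to[\A^1]\wedge G$ be induced by the points $0,1\in\A^1$. There are maps
\[
\Hom_k(V,\A^1)_+\wedge G(V)\to([\A^1]\wedge G)(V),
\]
natural in $V$. Take $V=X\times\Delta^n\setminus W$, and use only the functions pulled back from $\Delta^n$. Passing to the colimit over $W$ and realizing, we get a map
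\[
|\Sing\A^1|_+\wedge\Phi(G)\to\Phi([\A^1]\wedge G).
\]
On the vertices $0$ and $1$ it restricts to $\Phi(i_0)$ and $\Phi(i_1)$, so these two maps are homotopic.

It follows that $\Phi$ takes $\A^1$-homotopy equivalences, in particular the maps $[Y\times\A^1]\to[Y]$, to equivalences. Since $\Phi$ is exact and preserves colimits of sheaves, it annihilates the localizing subcategory generated by the cofibers of these maps. That subcategory contains the cofiber of $F\to LF$.
\end{proof}

\begin{prop}\label{prop:vanishing}
If $E\in\SH_{S^1}(k)$ is $d$-effective, then $\Phi^d_X(E)=0$.
\end{prop}

\begin{proof}
As $\Phi$ is exact and preserves colimits, we may take $E=LM_Y$. Consider
\[
\Phi(M_Y)\to\Phi(E)\xrightarrow{\Phi(\eta)}\Phi(QE).
\]
The first map is an equivalence by Lemma~\ref{lem:A1}. The second has a left inverse by Lemma~\ref{lem:split}. The composite is null by Lemma~\ref{lem:null}. Hence $\Phi(E)=0$.
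\end{proof}

The last ingredient is the purity argument of \cite[\S7.3]{HC}, which we repeat. It holds over any perfect field and for all $d\ge0$.

\begin{lem}\label{lem:purity}
If $C\in\SH_{S^1}(k)$ is right orthogonal to the $d$-effective objects, then $C^{(d)}(X,-)=0$.
\end{lem}

\begin{proof}
It suffices to show that $C^W(V)=0$ for $V\in\Sm/k$ and $W\subset V$ closed of codimension at least $d$. We use noetherian induction on $W$. As $k$ is perfect, there is a nowhere dense closed subset $W'\subset W$ such that each connected component of $W\setminus W'$, with its reduced structure, is smooth with trivial normal bundle. These normal bundles have rank at least $d$. In the fiber sequence
\[
C^{W'}(V)\to C^W(V)\to C^{W\setminus W'}(V\setminus W'),
\]
the first term vanishes by induction and the third by homotopy purity.
\end{proof}

\begin{proof}[Conclusion of the proof]
The left-hand map in (1) is an equivalence by Lemma~\ref{lem:purity}, applied to the cofiber of $f_dE\to E$. The right-hand map is an equivalence by \eqref{eq:cofiber} and Proposition~\ref{prop:vanishing}.

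For (2), naturality gives a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
(f_dE)^{(d)}\ar[r]\ar[d]&E^{(d)}\ar[d]\\
f_dE\ar[r]&E.
}}
\end{equation}
By (1), the top and left maps are equivalences on each $X$. So $E^{(d)}$ is equivalent to $f_dE$ over $E$. In particular it is $d$-effective. By the universal property of $f_dE\to E$, this equivalence is the map induced by $E^{(d)}\to E$.
\end{proof}

\subsection{De-looping and connectedness}
Let $\Omega_{\P^1}$ be the right adjoint of $\Sigma_{\P^1}$ on $\SH_{S^1}(k)$. Since $\P^1\simeq\A^1/\G_m$, we have
\[
(\Omega_{\P^1}E)(V)\simeq E^{V\times0}(V\times\A^1).
\]

\begin{cor}\label{cor:loops}
Let $d\ge0$. If $E$ is $(d+1)$-effective, then $\Omega_{\P^1}E$ is $d$-effective. Consequently $\Omega_{\P^1}\circ f_{d+1}\simeq f_d\circ\Omega_{\P^1}$.
\end{cor}

\begin{proof}
Let $X\in\Sm/k$ be equidimensional. By Corollary~\ref{cor:loc}, the fiber of the restriction map
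\begin{equation}\label{eq:restr}
\Phi^{d+1}_{X\times\A^1}(E)\to\Phi^{d+1}_{X\times\G_m}(E)
\end{equation}
is the realization of
\[
n\mapsto\hocolim_{W\in\sS^{(d+1)}_{X\times\A^1}(n)}
E^{(X\times0\times\Delta^n)\setminus W}(X\times\A^1\times\Delta^n\setminus W).
\]
By Zariski excision, the transition map from $W\cap(X\times0\times\Delta^n)$ to $W$ is an equivalence. So we may restrict the colimit to those $W$ contained in $X\times0\times\Delta^n$. Viewed in $X\times\Delta^n$, these are exactly the members of $\sS^{(d)}_X(n)$. For such $W$, excision identifies the term, naturally in $(n,W)$, with $(\Omega_{\P^1}E)(X\times\Delta^n\setminus W)$. The fiber of \eqref{eq:restr} is thus $\Phi^d_X(\Omega_{\P^1}E)$.

Both sides of \eqref{eq:restr} vanish by Proposition~\ref{prop:vanishing}, so $\Phi^d_X(\Omega_{\P^1}E)=0$. By \eqref{eq:cofiber} and Theorem~\ref{thm:main}, the map $f_d\Omega_{\P^1}E\to\Omega_{\P^1}E$ is an equivalence. The last assertion follows because, by adjunction, $\Omega_{\P^1}$ also takes the right orthogonal of the $(d+1)$-effective objects into that of the $d$-effective objects.
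\end{proof}

In particular, $\Omega_{\P^1}\Sigma_{\P^1}$ preserves $d$-effective objects. This is the connectedness conjecture of Voevodsky \cite{Voev}, first proved in \cite{HC}.

\section{The comparison for $\P^1$-spectra}

In this section $k$ is any perfect field.

\subsection{The stable theorem}
An object $\sE$ of $\SH(k)$ is a sequence of objects $\sE_n\in\SH_{S^1}(k)$, $n\ge0$, with equivalences $\sE_n\simeq\Omega_{\P^1}\sE_{n+1}$. We have the adjoint functors
\[
\Sigma^\infty_{\P^1}:\SH_{S^1}(k)\rightleftarrows\SH(k):\Omega^\infty_{\P^1},
\]
with $\sE_n=\Omega^\infty_{\P^1}\Sigma^n_{\P^1}\sE$. The functor $\Omega_{\P^1}^\infty$ preserves colimits, and
\begin{equation}\label{eq:stabilize}
\Omega^\infty_{\P^1}\Sigma^\infty_{\P^1}F\simeq\hocolim_m\Omega^m_{\P^1}\Sigma^m_{\P^1}F.
\end{equation}
For $p\in\Z$, let $\Sigma^p_{\P^1}\SH^\eff(k)$ be the localizing subcategory generated by the objects $\Sigma^p_{\P^1}\Sigma^\infty_{\P^1}Y_+$, $Y\in\Sm/k$. Let $f_p\sE\to\sE$ be the universal map from an object of this subcategory.

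\begin{thm}\label{thm:stable}
Let $k$ be a perfect field, $\sE\in\SH(k)$ and $p\in\Z$. For $X\in\Sm/k$ and $n\ge\max(0,-p)$, the maps
\[
\sE_n^{(n+p)}(X,-)\longleftarrow(f_p\sE)_n^{(n+p)}(X,-)\xrightarrow{\ \kappa\ }(f_p\sE)_n(X)
\]
are equivalences.
\end{thm}

Thus the $\sE_n^{(n+p)}$ are the terms of a $\P^1$-spectrum, namely $f_p\sE$. In \cite{HC} they are assembled into a $\P^1$-spectrum $\phi_p\sE$, functorial in $\sE$, with a natural map $\phi_p\sE\to\sE$ given termwise by $\kappa$. The theorem says that the maps
\[
\phi_p\sE\longleftarrow\phi_pf_p\sE\longrightarrow f_p\sE
\]
are equivalences on all terms of large index, so they are equivalences. As in \eqref{eq:square}, it follows that $\phi_p\sE$ lies in $\Sigma^p_{\P^1}\SH^\eff(k)$ and that the induced map $\phi_p\sE\to f_p\sE$ is an equivalence. This is \cite[Theorem 9.0.3]{HC}.

\subsection{The proof of Theorem~\ref{thm:stable}}
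Put $d=n+p$. By adjunction, the cofiber of $(f_p\sE)_n\to\sE_n$ is right orthogonal to the $d$-effective objects. So the left-hand map is an equivalence by Lemma~\ref{lem:purity}. For the right-hand map, use \eqref{eq:cofiber} and apply the following lemma to $\sF=\Sigma^n_{\P^1}f_p\sE$.

\begin{lem}
If $d\ge0$ and $\sF\in\Sigma^d_{\P^1}\SH^\eff(k)$, then $\Phi^d_X(\Omega^\infty_{\P^1}\sF)=0$.
\end{lem}

\begin{proof}
As $\Phi^0_X$ vanishes on all sheaves, we may assume $d\ge1$. Suppose first that $k$ is infinite. We may take $\sF=\Sigma^\infty_{\P^1}F$ with $F$ $d$-effective. Then $\Omega^\infty_{\P^1}\sF$ is $d$-effective by \eqref{eq:stabilize} and Corollary~\ref{cor:loops}, and Proposition~\ref{prop:vanishing} applies.

Now let $k$ be finite. We make the usual transfer argument, based on two standard facts.
\begin{enumerate}
\item[(a)] If $K$ is a union of a directed family of finite extensions $k'$ of $k$, and $\sF_K\in\SH(K)$ is the base change of $\sF$, then for $V\in\Sm/k$
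\[
(\Omega^\infty_{\P^1}\sF_K)(V_K)\simeq\hocolim_{k'}(\Omega^\infty_{\P^1}\sF)(V_{k'}).
\]
This is the continuity of $\SH$; see \cite[Appendix C]{Hoyois}.
\item[(b)] For a finite separable extension $k'/k$, there is a map from the sphere spectrum $\one$ to $\Sigma^\infty_{\P^1}\Spec k'_+$, whose composite with the projection to $\one$ is the class of the trace form of $k'/k$ under Morel's isomorphism $\End(\one)\cong\GW(k)$ \cite[Theorem 1.9 and Remark 3.5]{Hoyois}. This form has rank $[k':k]$.
\end{enumerate}

Let $\sF^{k'}$ be the internal Hom from $\Sigma^\infty_{\P^1}\Spec k'_+$ to $\sF$, so that
\[
(\Omega^\infty_{\P^1}\sF^{k'})(V)=(\Omega^\infty_{\P^1}\sF)(V_{k'}).
\]
Fix a prime $\ell$, and let $K$ be the union of the extensions $k'$ of $k$ of $\ell$-power degree. It is an infinite perfect field. The image in $X\times\Delta^n$ of a good closed subset of $(X\times\Delta^n)_K$ is good and closed, so the supports defined over $k$ are cofinal. By (a) and the first case,
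\[
\hocolim_{k'}\Phi^d_X(\Omega^\infty_{\P^1}\sF^{k'})\simeq\Phi^d_{X_K}(\Omega^\infty_{\P^1}\sF_K)=0.
\]

Let $c$ be an element of the $\GW(k)$-module $\pi_i\Phi^d_X(\Omega^\infty_{\P^1}\sF)$. Then $c$ is killed by the map induced by $\sF\to\sF^{k'}$, for some $k'\subset K$. By (b), $c$ is annihilated by an element of $\GW(k)$ whose rank is a power of $\ell$. Taking $\ell=2$ and $\ell=3$, we find that the annihilator of $c$ contains an element of rank one. For a finite field, the kernel of the rank map $\GW(k)\to\Z$ has square zero, so this element is a unit. Hence $c=0$.
\end{proof}

\end{document}
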